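\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}
\def\remark{{\medskip \noindent \bf Remark:\hspace{0.5em}}}

\def\Cst{{\mathbb C}}
\def\Est{{\mathbb E}}
\def\Rst{{\mathbb R}}
\def\trace{\operatorname{trace}}
\def\finframe{{\{f_k\}_{k=1}^N}}

\begin{document}

\title{One Inequality for the Main Theorem on Finite Grassmannian Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Strohmer and Heath bounds the maximal correlation of $N$ unit
vectors in $\Rst^m$ or $\Cst^m$ from below, identifies the extremal systems
as the equiangular tight frames, and limits the size of these frames to
$m(m+1)/2$ or $m^2$, respectively. The usual proof combines two arguments,
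one due to Welch and one due to Gerzon. We show that the first is enough,
provided that it is carried out with two sets of weights. Constant weights
give the bound and the case of equality. Weights with disjoint supports give
the limits on the size, in the stronger form of the orthoplex bound. The proof
uses only the trace and a count of dimensions.
\end{abstract}

\noindent
{\em Key words:} Grassmannian frame, equiangular tight frame, Welch bound,
Gerzon bound, orthoplex bound, Radon partition.

\section{Introduction}
\label{intro}

A redundant system of vectors can protect data against losses that a basis
would not survive. This protection has a price, since more than $m$ unit
vectors in an $m$-dimensional space cannot be pairwise orthogonal. It is then
natural to ask how close to orthogonality they can come.

Strohmer and Heath~\cite{SH03} gave the name {\em Grassmannian frames} to the
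systems that come closest. Their main theorem on finite frames,
\cite[Theorem~2.3]{SH03}, makes three assertions. It bounds the maximal
correlation from below, it describes the frames that attain the bound, and it
restricts the number of elements of such frames. They derive the first two
assertions from the eigenvalues of the Gram matrix and quote the third
from~\cite{DGS75}.

The simplest complete proof that we know of is the one outlined by Fickus,
Jasper, and Mixon~\cite[Section~1.1]{FJM17}, see also~\cite{FM15}. It has two
parts. An estimate for the Frobenius norm of the frame operator settles the
first two assertions. For the third one passes to the projections
$f_kf_k^{\ast}$, uses equiangularity to compute their Gram matrix, and shows
that this second Gram matrix is nonsingular.

In this note we dispense with the second part. The first estimate contains the
square of an operator, and we are free to expand its two factors in two
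different ways. If the frame has too many elements, then two expansions exist
that have no term in common, and the same estimate gives the third assertion.
Thus the whole theorem follows from one line, inequality~\eqref{key} below.

The extent of the simplification should be stated plainly. For the first two
assertions our computation is the known one, and we do not shorten it. Since
the known proof is already brief, the gain in length is small. The gain is that
one estimate replaces two arguments, that the third assertion no longer depends
on the second, and that the third assertion comes out in a stronger form with
no additional work.

\medskip

We fix notation below. Section~\ref{s:finite} contains the theorem, its proof,
and a comparison with earlier arguments. In Section~\ref{s:appl} we read off two
further known results from the same inequality.

\subsection{Notation} \label{ss:notation}

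Throughout, $\Est$ is $\Rst$ or $\Cst$, and $N \ge 2$. A {\em uniform frame}
for $\Est^m$ is a spanning sequence $\finframe$ of unit vectors, so that
$N \ge m$. We put $P_k = f_kf_k^{\ast}$. These matrices are hermitian and
satisfy
\begin{equation}
\label{traces}
\trace P_k = 1, \qquad \trace(P_kP_l) = |\langle f_k,f_l \rangle|^2 .
\end{equation}
The frame is {\em tight} if its frame operator $S=\sum_k P_k$ is a multiple of
the identity $I$. Since $\trace S = N$, this means that $S=\frac{N}{m}I$. The
frame is {\em equiangular} if $|\langle f_k,f_l \rangle|$ has the same value
for all $k \neq l$.

A hermitian $m \times m$ matrix over $\Est$ is given by $m$ real entries on the
diagonal and $m(m-1)/2$ entries in $\Est$ above it. Hence these matrices form a
real vector space of dimension
\begin{equation}
\label{dim}
d =
\begin{cases}
m(m+1)/2 & \text{if $\Est=\Rst$,} \\
m^2      & \text{if $\Est=\Cst$.}
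\end{cases}
\end{equation}
A {\em weight} is a vector $p \in \Rst^N$ with nonnegative entries that sum
to~$1$.

\section{Finite Grassmannian frames and pairs of weights}
\label{s:finite}

\begin{definition}
The {\em maximal correlation} of a uniform frame $\finframe$ is
\[
\mu = \max_{k \neq l} |\langle f_k,f_l \rangle| .
\]
The frame is {\em Grassmannian} if no uniform frame of $N$ elements for
$\Est^m$ has a smaller maximal correlation.
\end{definition}

Here is the theorem of Strohmer and Heath.

\begin{theorem}
\label{th:bound}
Every uniform frame $\finframe$ for $\Est^m$ satisfies
\begin{equation}
\label{bound}
\mu \ge \sqrt{\frac{N-m}{m(N-1)}},
\end{equation}
with equality if and only if the frame is equiangular and tight. For
$m \ge 2$, equality requires $N \le m(m+1)/2$ if $\Est=\Rst$, and $N \le m^2$
if $\Est=\Cst$.
\end{theorem}

\begin{proof}
Let $p$ and $q$ be weights that produce the same matrix
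$X = \sum_k p_kP_k = \sum_l q_lP_l$. Then
\begin{equation}
\label{key}
\frac{1}{m} \;\le\; \trace X^2
\;=\; \sum_{k,l} p_kq_l\, |\langle f_k,f_l \rangle|^2
\;\le\; \mu^2 + (1-\mu^2) \sum_k p_kq_k .
\end{equation}
Indeed, $X$ is hermitian with trace $1$, so
$\trace X^2 - \frac{1}{m} = \trace (X-\frac{1}{m}I)^2$ is the sum of the
squared moduli of the entries of $X-\frac{1}{m}I$. The middle step
is~\eqref{traces}. In the last step we have replaced
$|\langle f_k,f_l \rangle|$ by $\mu$ for $k \neq l$ and used
$\sum_{k,l}p_kq_l=1$.

Take $p_k=q_k=\frac{1}{N}$, so that $X=\frac{1}{N}S$. Then~\eqref{key} reads
$\frac{1}{m} \le \mu^2+\frac{1-\mu^2}{N}$, which is~\eqref{bound}. The first
inequality in~\eqref{key} is an equality exactly when the frame is tight, and
the second exactly when it is equiangular.

If $N>d$, then $\sum_k c_kP_k=0$ for some nonzero $c \in \Rst^N$. The trace
gives $\sum_k c_k=0$, so after rescaling $c$ its positive and negative parts
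$p_k=\max\{c_k,0\}$ and $q_k=\max\{-c_k,0\}$ are weights. They produce the same
matrix, and $p_kq_k=0$ for all $k$. Now~\eqref{key} reads
$\mu^2 \ge \frac{1}{m}$, and for $m \ge 2$ this exceeds
$\frac{N-m}{m(N-1)}$.
\end{proof}

The last step proves more than the theorem asks for, namely the
{\em orthoplex bound} of~\cite{Ran55,CHS96}.

\begin{corollary}
\label{cor:orthoplex}
Every uniform frame for $\Est^m$ with $N>d$ elements satisfies
$\mu \ge 1/\sqrt{m}$.
\end{corollary}

\remark (i) The condition $m \ge 2$ is tacit in~\cite{SH03}, and it cannot be
omitted. For $m=1$ any $N$ scalars of modulus one give equality
in~\eqref{bound}. \\
(ii) We have not used that the vectors span $\Est^m$. The proof applies to any
$N \ge m$ unit vectors.

\medskip

The ingredients of this proof come from several areas, which we now review.
Our contribution is only to combine them in~\eqref{key}. We are not aware of an
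earlier proof of Theorem~\ref{th:bound} that proceeds in this way.

\medskip
\noindent
{\bf Correlation bounds for signals:}

The bound~\eqref{bound} is due to Welch~\cite{Wel74}. With constant weights,
\eqref{key} is a rescaling of the chain of inequalities by which~\cite{FM15}
and~\cite{FJM17} prove the bound and its case of equality. Versions with a
single weight, corresponding to $p=q$, are also known, see for
instance~\cite[Section~5]{JNG16}. With $p=q$ the last sum in~\eqref{key} is at
least $1/N$. It is the use of two weights that allows this sum to vanish.

\medskip
\noindent
{\bf Equiangular lines:}

The restriction $N \le d$ goes back to Gerzon, see~\cite{LS73}, and in the
complex case to Delsarte, Goethals, and Seidel~\cite{DGS75}. The standard
argument observes that the Gram matrix of the $P_k$ is $(1-\mu^2)I+\mu^2J$,
where $J$ is the all-ones matrix, and that it is nonsingular for $\mu<1$.
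Koornwinder~\cite{Koo76} gave a variant in terms of polynomials. Separate proofs
of the Welch and Gerzon bounds are still the practice, as in the appendix
of~\cite{BFJM26}. Gerzon's argument covers all sets of equiangular lines,
including those that do not attain~\eqref{bound}. Theorem~\ref{th:bound} does
not need this, and we do not reprove it. In the other direction,
Corollary~\ref{cor:orthoplex} covers frames that are not equiangular.

\medskip
\noindent
{\bf Spherical codes and convexity:}

The closest earlier route to Theorem~\ref{th:bound} together with
Corollary~\ref{cor:orthoplex} is that of Conway, Hardin, and
Sloane~\cite{CHS96}. They map the frame to a sphere in the space of traceless
matrices and invoke two bounds of Rankin~\cite{Ran55} for spherical codes. A
streamlined account is given in~\cite[Sections~3 and~4]{FJMW17}. It proves the
two bounds separately, the second by an argument, credited there to Chapman,
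that pairs two nonnegative vectors with disjoint supports. We have taken over
this idea. Splitting a linear dependence according to sign is the proof of
Radon's theorem~\cite{Rad21}. Inequality~\eqref{key} takes the place of the
embedding and of both of Rankin's bounds.

\section{Two applications of the inequality} \label{s:appl}

Neither of the following results is new. We include them because they need no
further argument.

\subsection{Frames with many elements} \label{ss:many}

By Corollary~\ref{cor:orthoplex}, a uniform frame with $N>d$ and
$\mu=1/\sqrt{m}$ is Grassmannian, compare~\cite{BH15}. This applies to the
frames with more than $m^2$ elements that are described as nearly optimal
in~\cite[Section~2.1.1]{SH03}.

\medskip
\noindent
{\bf Example:}
Take the four unit vectors in $\Rst^2$ with polar angles $0$, $\pi/4$, $\pi/2$,
and $3\pi/4$. Here $N=4>3=d$ and $\mu^2=\frac12$, so the frame is Grassmannian.
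The linear dependence is $P_1+P_3=P_2+P_4$. It yields the weights
$p=(\frac12,0,\frac12,0)$ and $q=(0,\frac12,0,\frac12)$, for which both
inequalities in~\eqref{key} are equalities.

\subsection{Packings of subspaces} \label{ss:subspaces}

Let $P_1,\dots,P_N$ now be orthogonal projections of rank $n$ on $\Est^m$, and
put $\beta=\max_{k \neq l}\trace(P_kP_l)$. Then
$\trace P_k=\trace P_k^2=\trace X=n$. Starting from
$\trace(X-\frac{n}{m}I)^2 \ge 0$, the proof of~\eqref{key} gives
\[
\frac{n^2}{m} \;\le\; \trace X^2 \;\le\; \beta+(n-\beta)\sum_k p_kq_k .
\]
The same two choices of weights yield
\[
\beta \ge \frac{n(nN-m)}{m(N-1)},
\qquad \text{and} \qquad
\beta \ge \frac{n^2}{m} \quad \text{if $N>d$.}
\]
These are the simplex and orthoplex bounds of~\cite{CHS96} for packings in
Grassmannian spaces, in the form given in~\cite{FJMW17}.

\end{document}
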